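\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}

\title{The Karhunen--Lo\`eve Basis is Optimal within a Factor of $5/2$\\
for Nonlinear Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the approximation of a real centered Gaussian vector by its $k$ largest
coefficients in an orthonormal basis. The basis is fixed in advance, the coefficients are
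selected {\em after} the vector is observed, and the cost is the mean squared error.
Mallat and Zeitouni conjectured that the Karhunen--Lo\`eve basis minimizes this cost.
Litvak and Tikhomirov proved that it does so up to a universal constant. The constant that
their argument produces exceeds $10^4$.

We prove that the error of the Karhunen--Lo\`eve basis is at most $5/2$ times the error of any
other orthonormal basis, for every dimension, every covariance matrix and every $k$. We do not
reach the conjectured constant $1$.

The known route to such a bound makes the coordinates independent while keeping their
variances, and this step cannot be lossless. We instead use independent coordinates whose
standard deviations are the diagonal entries of the {\em square root} of the covariance matrix.
A dimension count shows that this comparison holds with constant one at every threshold. It
shrinks the variances, and a concavity argument bounds the effect of the shrinkage in terms of
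the eigenvalues alone.
\end{abstract}

\section{Introduction} \label{sec:intro}

A standard way to compress a signal is to expand it in an orthonormal basis and to store $k$ of
the coefficients. Suppose that the signal is random and that the $k$ positions must be chosen
before it is seen. Then the best choice is classical: one takes the eigenvectors of the
covariance matrix, known as the {\em Karhunen--Lo\`eve basis} or the principal components, and
keeps those with the largest eigenvalues. See~\cite{Mal09} for background.

One does better by storing the $k$ coefficients that turn out to be largest for the signal at
hand. For this {\em nonlinear} rule the best basis is not known, even when the signal is
Gaussian. The error is now a sum of order statistics of dependent variables with unequal
variances. It depends on their whole joint law, and the trace inequalities that solve the linear
problem no longer suffice.

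In 2000, Mallat and Zeitouni posed the following question, and conjectured that the answer is
yes~\cite{MZ11}: {\em Is the Karhunen--Lo\`eve basis the best orthonormal basis for the nonlinear
approximation of every centered Gaussian vector?} In this paper we study its quantitative form:
{\em by what factor can another basis reduce the error?}

\subsection{Formal Framework} \label{ssec:defs}

\begin{definition}[Nonlinear Approximation Error]
For $x \in \R^n$ and $0 \le k \le n$, let $\err_k(x)$ be the sum of the $n-k$ smallest numbers
among $x_1^2, \dots, x_n^2$. This is the squared distance from $x$ to the set of vectors with at
most $k$ nonzero coordinates.
\end{definition}

In its Karhunen--Lo\`eve basis, a centered Gaussian vector has a coefficient vector $Y$ with
independent coordinates. In any other orthonormal basis, its coefficient vector is $UY$ for an
orthogonal matrix $U$. The Mallat--Zeitouni conjecture is therefore the inequality
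$\E[\err_k(Y)] \le \E[\err_k(UY)]$.

\subsection{Our Results} \label{ssec:results}

We prove this inequality up to a small explicit factor.

\begin{theorem}[Main Result] \label{thm:main}
Let $Y$ be a centered Gaussian vector in $\R^n$ with independent coordinates. For every
orthogonal $n \times n$ matrix $U$ and every $0 \le k \le n$,
\[
\E[\err_k(Y)] \;\le\; \frac52 \, \E[\err_k(UY)] \;.
\]
\end{theorem}

There is no assumption on the variances or on the size of $k$. The theorem falls short of the
conjecture, which asks for the factor $1$ and remains open.

\smallskip

\noindent {\bf Brief Overview of Techniques.}
The error is an integral, over thresholds $t$, of the amount by which the number of coordinates
above $t$ exceeds $k$. For small $t$ we bound this excess using only the marginals. For large $t$
we use a comparison with independent coordinates (Lemma~\ref{lem:dom}), which is a counting
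version of Bang's plank lemma. The slack in the first bound pays for part of the loss in the
second, and what remains does not depend on $U$.

\subsection{Discussion and Prior Work} \label{ssec:discussion}

Mallat and Zeitouni~\cite{MZ11} proved their conjecture for $k=1$. They proposed to treat general
$k$ in two steps. The first step replaces the coordinates of $UY$ by independent Gaussians with
the same variances. The second step passes from these variances to the eigenvalues, using
majorization and an inequality of Marshall and Proschan~\cite{MP65}. The second step is always
valid, and for $k=1$ the first follows from \v{S}id\'ak's inequality~\cite{Sid67}. In general,
however, the first step can increase the error. The obstruction was found by van Handel
(see~\cite{MZ11}): the smallest absolute value among dependent Gaussians can be smaller on average
than among independent ones. Kunisky~\cite{Kun26} has recently studied the extremal covariance
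for this effect.

The first step does hold up to a constant. For $k = n-1$, a theorem of Gordon, Litvak, Sch\"utt and
Werner~\cite{GLSW06} gives the constant $6$. The closest work to ours is that of Litvak and
Tikhomirov~\cite{LT18}, who obtained a universal constant for all $k$. Their comparison theorem
allows arbitrary dependence and many non-Gaussian marginals. For squares of Gaussians its
constant, which they did not try to optimize, is larger than $12 \cdot 32^2$.
Theorem~\ref{thm:main} improves on both bounds.

Gao, Ji and Liu~\cite{GJL26} bound the {\em retained} energy $\E[\|UY\|_2^2 - \err_k(UY)]$ by a
threshold relaxation and a correlation gap argument. Their guarantee is of a different kind from
ours. When a signal compresses well, the error is a tiny part of the total energy, and a
multiplicative bound on the retained energy does not control it.

Our proof borrows several ideas. Bang's lemma~\cite{Ban51} finds a point outside a family of
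planks by maximizing a quadratic form. Ball~\cite{Bal91} showed how to apply it after making the
relevant matrix symmetric by an orthogonal change of variables, and Bakaev and
Polyanskii~\cite{BP26} studied the volume that planks leave uncovered. We combine Bang's
quadratic form with the standard method of counting leading terms in a space of functions. We also
use Hoeffding's results on sums of Bernoulli variables~\cite{Hoe56}, Hamza's bound on binomial
medians~\cite{Ham95}, and the closure theorem of Birnbaum, Esary and Marshall~\cite{BEM66} from
reliability theory.

\subsection{Our Techniques} \label{ssec:techniques}

\subsubsection{Passing to Independent Coordinates}
Write $UY$ as $Mg$, where $g$ is a standard Gaussian vector and $M$ is the symmetric square root
of the covariance matrix. We show that deleting the off-diagonal entries of $M$ can only decrease
the expected excess count, at every threshold. After conditioning, $g$ is uniform on a finite
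grid. We order the grid points by the value of $x^\top M x$. If a function sums to zero along every
line in direction $j$, then $|(Mx)_j|$ is large at the last point $x$ of its support. The spaces of
such functions intersect exactly as independent events do, and the comparison follows by counting
dimensions.

\subsubsection{Removing the Dependence on the Basis}
The diagonal entries of $M$ are averages of the {\em standard deviations} of $Y$. The squared error
is not concave in these, so averaging can reduce it. We address this by placing a cap on each
coordinate of $Y$. The cap is chosen so that the contribution of a coordinate becomes a concave
function plus one fixed convex function. The Jensen gap of the convex function is covered by the
slack at small thresholds.

\subsubsection{Bounding the Loss}
It remains to compare two expressions that involve only $Y$. We separate small thresholds from
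large ones at the level that $k$ coordinates exceed on average. Above this level, the probability
that $k$ coordinates survive decays at least exponentially, so the caps cost a bounded factor. We
charge all losses to the $n-k$ coordinates of smallest variance, one at a time. This reduces the
theorem to an inequality in one real variable.

\subsection{Notation}

We write $x_+ = \max\{x,0\}$, and use $\varphi$ and $\overline\Phi$ for the density and the upper
tail of a standard Gaussian variable $Z$. For $s>0$ and $t \ge 0$, let
\[
q(s,t) = \Pr[s|Z| > t] = 2\overline\Phi(t/s) \;.
\]
This function is log-concave in $t$ and equals $1$ at $t=0$. For $x \in \R^n$, let $N_x(t)$ be the
number of indices $j$ with $|x_j|>t$. For $p \in [0,1]^n$, let
\[
G(p) = \E\big[(\xi_1 + \dots + \xi_n - k)_+\big] \;,
\]
where the $\xi_j$ are independent Bernoulli variables with means $p_j$. Functions of a scalar $s$
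are applied to vectors coordinatewise.

\subsection{Structure of this Paper}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Appendix~\ref{app:omitted} contains the
proofs of a fact on Bernoulli sums and of the one-variable inequality. Appendix~\ref{app:dom}
proves the comparison with independent coordinates.

\section{Near-Optimality of the Karhunen--Lo\`eve Basis} \label{sec:main}

Let $s = (s_1, \dots, s_n)$ be the standard deviations of the coordinates of $Y$, ordered so that
$s_1 \ge \dots \ge s_n$. The cases $k=0$ and $k=n$ are trivial, so let $1 \le k \le n-1$. By
continuity we may assume that $s_n>0$. The sum $\sum_l q(s_l,t)$ decreases continuously from $n$
to $0$ as $t$ grows. After rescaling $Y$, we may therefore assume that
\begin{equation} \label{eq:norm}
\sum_{l=1}^n p_l = k \;, \qquad \text{where } p_l = q(s_l,1) \;.
\end{equation}
The $i$-th largest of $|x_1|, \dots, |x_n|$ exceeds $t$ exactly when $N_x(t) \ge i$. Hence
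\begin{equation} \label{eq:layer}
\err_k(x) = \int_0^\infty 2t \, (N_x(t)-k)_+ \, dt \;.
\end{equation}

\subsection{Our Lower Bound} \label{ssec:bound}

For a scalar $a>0$, define
\[
m(a) = \E[\min\{a^2Z^2, 1\}] = \int_0^1 2t\,q(a,t)\,dt \;, \qquad
w(a) = \E[(a|Z|-1)_+] = \int_1^\infty q(a,t)\,dt \;.
\]
The {\em cap} $\theta(a)$ is the unique number in $(1,\infty)$ that satisfies
\begin{equation} \label{eq:cap}
\int_1^{\theta(a)} 2t\,q(a,t)\,dt = w(a) \;.
\end{equation}
Let $r(a,t) = q(a,t) \cdot \one\{t<\theta(a)\}$. This is the tail function of
$\min\{a|Z|,\theta(a)\}$. Our lower bound is
\begin{equation} \label{eq:L}
L = \int_0^1 2t \, \big(\E[N_Y(t)]-k\big) \, dt + \int_1^\infty 2t \, G(r(s,t)) \, dt \;.
\end{equation}
Note that $L$ does not depend on $U$. Theorem~\ref{thm:main} is the combination of the next two
lemmas.

\begin{lemma} \label{lem:lower}
For every orthogonal matrix $U$, we have $\E[\err_k(UY)] \ge L$.
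\end{lemma}

\begin{lemma} \label{lem:upper}
We have $\E[\err_k(Y)] \le \frac52 L$.
\end{lemma}

We prove them in Sections~\ref{ssec:lower} and~\ref{ssec:upper}. Both proofs use the following
properties of Bernoulli sums. These are known or are short consequences of known results;
Appendix~\ref{app:bernoulli} gives the details.

\begin{fact} \label{fact:bernoulli}
Let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with means $\pi \in [0,1]^n$, and let
$h(\pi) = \Pr[\sum_i \xi_i \ge k]$.
\begin{enumerate}
\item[(a)] $G(\pi) = \sum_{l>k} \pi_l \Pr[\xi_1+\dots+\xi_{l-1} \ge k]$.
\item[(b)] $G$ is affine in $\pi_j$, with slope $\Pr[\sum_{i \ne j} \xi_i \ge k]$.
\item[(c)] $G(B\pi) \ge G(\pi)$ for every doubly stochastic matrix $B$.
\item[(d)] $h(\pi_1^c,\dots,\pi_n^c) \le h(\pi)^c$ for every $c \ge 1$.
\item[(e)] If $0 \le b \le \ln 2$ and $\sum_i \pi_i \le k-b$, then $h(\pi) \le e^{-b}$.
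\end{enumerate}
\end{fact}

\subsection{Bounding the Error in an Arbitrary Basis} \label{ssec:lower}

The following lemma is the only point at which the dependence between coordinates enters. It is
proved in Appendix~\ref{app:dom}.

\begin{lemma} \label{lem:dom}
Let $M$ be a real symmetric $n \times n$ matrix whose diagonal $d = (d_1,\dots,d_n)$ is positive,
and let $g$ be a standard Gaussian vector in $\R^n$. For every $t>0$,
\[
\E\big[(N_{Mg}(t)-k)_+\big] \ge G(q(d,t)) \;.
\]
\end{lemma}

Next we establish the property for which the cap was chosen. For $1 \le \tau < \infty$, put
\[
\Gamma_\tau(a) = \int_1^\tau 2t\,q(a,t)\,dt - w(a) \;.
\]
By~\eqref{eq:cap}, we have $\Gamma_\tau(a)<0$ exactly when $\tau<\theta(a)$, and
\begin{equation} \label{eq:capint}
\int_1^\tau 2t\,r(a,t)\,dt = w(a) + \min\{\Gamma_\tau(a),0\} \;.
\end{equation}

\begin{lemma} \label{lem:concave}
For every $\tau \ge 1$, the function $a \mapsto \min\{\Gamma_\tau(a),0\}$ is concave and
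nonincreasing on $(0,\infty)$. Consequently, $\theta(a)$ is nondecreasing in $a$.
\end{lemma}

\begin{proof}
For $\tau=1$ the function is $-w$, and the claim is clear. Let $\tau>1$. We have
$\partial_a q(a,t) = 2t\varphi(t/a)/a^2 = -2\,\partial_t [\varphi(t/a)]$. Integration by parts gives
\begin{align*}
\Gamma_\tau'(a) &= 2\Big( \varphi(1/a) + 2\int_1^\tau \varphi(t/a)\,dt - 2\tau\varphi(\tau/a) \Big) \;, \\
\Gamma_\tau''(a) &= \frac{2}{a^3}\Big( \varphi(1/a) + 2\int_1^\tau t^2\varphi(t/a)\,dt
  - 2\tau^3\varphi(\tau/a) \Big) \;.
\end{align*}
For $t<\tau$, the ratio $\varphi(t/a)/\varphi(\tau/a)$ decreases from $\infty$ to $1$ as $a$ grows.
So the last bracket, divided by $\varphi(\tau/a)$, decreases from $\infty$ to $(1-4\tau^3)/3<0$.
Thus $\Gamma_\tau$ is strictly convex up to some point and strictly concave after it.

Both $\Gamma_\tau$ and $\Gamma_\tau'$ tend to $0$ as $a \to 0$, while $\Gamma_\tau'$ tends to
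$-2\varphi(0)$ as $a \to \infty$. It follows that $\Gamma_\tau$ is positive and increasing up to a
maximizer $a^*$, and is concave and decreasing on $[a^*,\infty)$. Therefore
\[
\min\{\Gamma_\tau(a),0\} = \min\big\{\Gamma_\tau(\max\{a,a^*\}),\,0\big\} \;,
\]
which is a minimum of two concave nonincreasing functions. Finally, if $\tau<\theta(a)$ and
$a' \ge a$, then $\Gamma_\tau(a')<0$, and so $\tau<\theta(a')$.
\end{proof}

The next lemma says that, in a single coordinate, the gain below the threshold $1$ covers the loss
above it.

\begin{lemma} \label{lem:exchange}
Let $S$ be a positive random variable with finitely many values. Put $d = \E[S]$ and
$\sigma = \sqrt{\E[S^2]}$. For every nonincreasing function $\omega: [1,\infty) \to [0,1]$,
\[
\int_1^\infty 2t \, \big( \E[r(S,t)] - q(d,t) \big) \, \omega(t) \, dt \;\le\; m(\sigma) - \E[m(S)] \;.
\]
\end{lemma}

\begin{proof}
We have $\omega(t) = \int_0^1 \one\{\omega(t)>y\}\,dy$. So it suffices to treat the indicator of an
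interval $[1,\tau)$, and by taking limits we may assume $\tau<\infty$. By~\eqref{eq:capint}, the
left side is then
\[
\E[w(S)] - w(d) + \E\big[\min\{\Gamma_\tau(S),0\}\big] - \Gamma_\tau(d) \;.
\]
By Lemma~\ref{lem:concave} and Jensen's inequality, this is at most $\E[w(S)]-w(d)$.

For any bounded random variable $V \ge 0$, we have the identities
\begin{align*}
\E[(V-1)_+] - (\E[V]-1)_+ &= \min\big\{ \E[(V-1)_+],\ \E[(1-V)_+] \big\} \;, \\
\min\{\E[V^2],1\} - \E[\min\{V^2,1\}] &= \min\big\{ \E[(V^2-1)_+],\ \E[(1-V^2)_+] \big\} \;.
\end{align*}
Since $V^2-1 = (V+1)(V-1)$, the first quantity is at most the second. Apply this to $V = S|z|$ and
integrate over $z$ with respect to the standard Gaussian law. This gives
$\E[w(S)]-w(d) \le m(\sigma)-\E[m(S)]$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:lower}}]
Let $M = U \, \diag(s) \, U^\top$, so that $UY$ has the law of $Mg$. Let $B$ be the doubly
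stochastic matrix with entries $B_{jl} = U_{jl}^2$. The diagonal entries of $M$ and the variances
of the coordinates of $Mg$ are
\[
d_j = \sum_l B_{jl}\,s_l \qquad \text{and} \qquad \sigma_j^2 = \sum_l B_{jl}\,s_l^2 \;.
\]
In~\eqref{eq:layer}, we use $x_+ \ge x$ for $t \le 1$ and Lemma~\ref{lem:dom} for $t>1$. This gives
\begin{equation} \label{eq:split}
\E[\err_k(UY)] \ge \sum_j m(\sigma_j) - k + \int_1^\infty 2t \, G(q(d,t)) \, dt \;.
\end{equation}

Let $\bar r(t) = B\,r(s,t)$. We change $q(d,t)$ into $\bar r(t)$ one coordinate at a time. By
Fact~\ref{fact:bernoulli}(b),
\[
G(\bar r(t)) - G(q(d,t)) = \sum_j \big( \bar r_j(t) - q(d_j,t) \big) \, \eta_j(t) \;.
\]
Here $\eta_j(t)$ is the probability of at least $k$ successes in independent trials with means
$\bar r_i(t)$ for $i<j$ and $q(d_i,t)$ for $i>j$. All these means are nonincreasing in $t$, and
hence so is $\eta_j$. For each $j$, apply Lemma~\ref{lem:exchange} to $\eta_j$ and to the variable
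that equals $s_l$ with probability $B_{jl}$. Summing over $j$, and using that the columns of $B$
sum to $1$, we get
\[
\int_1^\infty 2t \, \big( G(\bar r(t)) - G(q(d,t)) \big) \, dt \le \sum_j m(\sigma_j) - \sum_l m(s_l) \;.
\]
By Fact~\ref{fact:bernoulli}(c), we have $G(\bar r(t)) \ge G(r(s,t))$. Substituting
into~\eqref{eq:split} yields
\[
\E[\err_k(UY)] \ge \sum_l m(s_l) - k + \int_1^\infty 2t \, G(r(s,t)) \, dt = L \;. \qedhere
\]
\end{proof}

\subsection{Bounding the Error in the Eigenbasis: Proof of Theorem~\ref{thm:main}} \label{ssec:upper}

It remains to prove Lemma~\ref{lem:upper}. By~\eqref{eq:layer}, \eqref{eq:L} and the identity
$x_+ = x + (-x)_+$, we can write $\E[\err_k(Y)] - \frac52 L = I_1 + I_2$, where
\begin{align*}
I_1 &= \int_0^1 2t \, \Big( \E[(k-N_Y(t))_+] - \tfrac32 \big( \E[N_Y(t)]-k \big) \Big) \, dt \;, \\
I_2 &= \int_1^\infty 2t \, \Big( G(q(s,t)) - \tfrac52 \, G(r(s,t)) \Big) \, dt \;.
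\end{align*}
We bound each of these by a sum over $l>k$. Write $u_l = 1/s_l$, so that
$p_l = 2\overline\Phi(u_l)$.

\subsubsection{Part I: Thresholds $t \le 1$}

\begin{lemma} \label{lem:small}
We have
$\displaystyle I_1 \le \sum_{l>k} \frac{(2+u_l^2)\,p_l e^{-p_l} - 3/2}{3+u_l^2}$.
\end{lemma}

\begin{proof}
Fix $t \in [0,1]$, and let $z_j = z_j(t) = \Pr\big[\,|Y_j| \le t \;\big|\; |Y_j| \le 1\,\big]$.
The conditional density of $|Y_j|$ on $[0,1]$ is proportional to $e^{-y^2/(2s_j^2)}$. These
densities have monotone likelihood ratios, so $z_1 \le \dots \le z_n$. By~\eqref{eq:norm}, the sums
$\sum_{i \le k} (1-p_i)$ and $\sum_{l>k} p_l$ have a common value $\mu>0$. Therefore
\begin{equation} \label{eq:surplus}
\E[N_Y(t)] - k = \sum_{j} (1-p_j)(1-z_j)
\ge \mu(1-z_k) + \sum_{l>k} (1-p_l)(1-z_l) \ge \sum_{l>k} (1-z_l) \;.
\end{equation}

Now assign each index $i \le k$ to a random index $l>k$, chosen with probability $p_l/\mu$. The
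choices are independent of each other and of $Y$. Let $A_l$ be the number of indices $i$ that are
assigned to $l$ and satisfy $|Y_i| \le t$, and let $\xi_l = \one\{|Y_l|>t\}$. Then
$k-N_Y(t) = \sum_{l>k} (A_l-\xi_l)$, and so
\[
(k-N_Y(t))_+ \le \sum_{l>k} (A_l-\xi_l)_+ = \sum_{l>k} \big( A_l - \xi_l \one\{A_l \ge 1\} \big) \;.
\]
The variable $A_l$ is a sum of independent Bernoulli variables and is independent of $\xi_l$. Its
mean is $\nu_l = (p_l/\mu) \sum_{i \le k} (1-p_i) z_i \le p_l z_l$. Also $\E[\xi_l] \ge p_l$. Hence
the $l$-th term has expectation at most
\[
\nu_l - p_l(1-e^{-\nu_l}) \;\le\; p_lz_l - p_l(1-e^{-p_lz_l}) \;\le\; z_l \, p_l e^{-p_l} \;.
\]
The first inequality holds because the left side is increasing in $\nu_l$. The second uses
$1-e^{-pz} \ge z(1-e^{-p})$ for $z \in [0,1]$.

Put $v_l = \int_0^1 2t\,(1-z_l(t))\,dt = \E\big[\,Y_l^2 \;\big|\; |Y_l| \le 1\,\big]$. Combining the
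last bound with~\eqref{eq:surplus} and integrating over $t$, we obtain
\[
I_1 \le \sum_{l>k} \Big( (1-v_l)\,p_le^{-p_l} - \tfrac32 v_l \Big) \;.
\]
So it suffices to show that $v_l \ge 1/(3+u_l^2)$. We drop the subscript. Integration by parts and
the monotonicity of $\varphi$ give, respectively,
\[
1-u^2v = \frac{2u\varphi(u)}{1-p} \qquad \text{and} \qquad
u^2v = \frac{2\int_0^u y^2\varphi(y)\,dy}{1-p} \ge \frac{u^2}{3} \cdot \frac{2u\varphi(u)}{1-p} \;.
\]
Thus $3v \ge 1-u^2v$, which is the required bound.
\end{proof}

\subsubsection{Part II: Thresholds $t>1$}

For $b>0$ and $x \ge 1$, define
\[
K_b(x) = \Big( 2x\,e^{-bx} - \tfrac52 \, e^{-b\sqrt{x}} \Big)_+ \;.
\]

\begin{lemma} \label{lem:large}
With $b_l = \min\{p_l,\ln 2\}$, we have
$\displaystyle I_2 \le \sum_{l>k} \int_1^\infty q(s_l,x)\,K_{b_l}(x)\,dx$.
\end{lemma}

\begin{proof}
For $l>k$, let $\omega_l(t)$ be the probability that at least $k$ of $|Y_1|,\dots,|Y_{l-1}|$
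exceed $t$. If $t<\theta(s_l)$, then Lemma~\ref{lem:concave} gives $r(s_i,t) = q(s_i,t)$ for all
$i \le l$. Hence Fact~\ref{fact:bernoulli}(a) gives
\[
G(q(s,t)) = \sum_{l>k} q(s_l,t)\,\omega_l(t) \qquad \text{and} \qquad
G(r(s,t)) = \sum_{l>k} r(s_l,t)\,\omega_l(t) \;.
\]
By~\eqref{eq:cap}, the functions $2t\,r(s_l,t)$ and $2t\,q(s_l,t^2)$ have the same integral
$w(s_l)$ over $[1,\infty)$. The first is at least the second for $t<\theta(s_l)$, and it vanishes
afterwards. Since $\omega_l$ is nonincreasing, it follows that
\[
\int_1^\infty 2t\,r(s_l,t)\,\omega_l(t)\,dt \ge \int_1^\infty 2t\,q(s_l,t^2)\,\omega_l(t)\,dt
= \int_1^\infty q(s_l,x)\,\omega_l(\sqrt{x})\,dx \;.
\]
Consequently,
\[
I_2 \le \sum_{l>k} \int_1^\infty q(s_l,x) \, \Big( 2x\,\omega_l(x) - \tfrac52\,\omega_l(\sqrt{x}) \Big) \, dx \;.
\]

We now bound the bracket. By log-concavity, $q(a,ct) \le q(a,t)^c$ for $c \ge 1$. So
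Fact~\ref{fact:bernoulli}(d) gives $\omega_l(ct) \le \omega_l(t)^c$. By~\eqref{eq:norm} we have
$\sum_{i<l} p_i \le k-p_l$, so Fact~\ref{fact:bernoulli}(e) gives $\omega_l(1) \le e^{-b_l}$. Thus
$y = \omega_l(\sqrt{x})$ satisfies $y \le e^{-b_l\sqrt{x}}$ and $\omega_l(x) \le y^{\sqrt{x}}$. The
bracket is therefore at most
\[
y \, \Big( 2x\,y^{\sqrt{x}-1} - \tfrac52 \Big)_+ \;.
\]
This expression is nondecreasing in $y$, and at $y = e^{-b_l\sqrt{x}}$ it equals $K_{b_l}(x)$.
\end{proof}

\subsubsection{Combining the Two Parts}

The last ingredient is an inequality in one variable, proved in Appendix~\ref{app:scalar}.

\begin{lemma} \label{lem:scalar}
Let $u>0$, $p = 2\overline\Phi(u)$ and $b = \min\{p,\ln 2\}$. Then
\[
\int_1^\infty 2\overline\Phi(ux)\,K_b(x)\,dx \;\le\; \frac{3/2 - (2+u^2)\,pe^{-p}}{3+u^2} \;.
\]
\end{lemma}

For each $l>k$, Lemma~\ref{lem:scalar} with $u = u_l$ shows that the $l$-th terms in
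Lemmas~\ref{lem:small} and~\ref{lem:large} have a nonpositive sum. Hence $I_1+I_2 \le 0$. This proves
Lemma~\ref{lem:upper}, and together with Lemma~\ref{lem:lower} it proves Theorem~\ref{thm:main}.

\section{Conclusions and Future Work} \label{sec:future}

We have shown that no orthonormal basis can reduce the nonlinear approximation error of a Gaussian
vector below $2/5$ of its value in the Karhunen--Lo\`eve basis. For a given spectrum,
Lemma~\ref{lem:lower} also provides an explicit lower bound on the error of every basis.

The Mallat--Zeitouni conjecture itself remains open. We did not optimize the estimates of
Section~\ref{ssec:upper}, but sharpening them cannot give the factor $1$, because $L$ is strictly
smaller than $\E[\err_k(Y)]$. The part of $L$ below the threshold $1$ keeps the correct variances
and ignores the fluctuations of the count. Lemma~\ref{lem:dom} keeps the fluctuations and shrinks
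the variances. A natural next step is to look for a comparison that keeps enough of both.

\begin{thebibliography}{GLSW06}

\bibitem[Bal91]{Bal91}
K.~Ball.
\newblock The plank problem for symmetric bodies.
\newblock {\em Invent. Math.}, 104:535--543, 1991.

\bibitem[Ban51]{Ban51}
T.~Bang.
\newblock A solution of the ``plank problem''.
\newblock {\em Proc. Amer. Math. Soc.}, 2:990--993, 1951.

\bibitem[BEM66]{BEM66}
Z.~W. Birnbaum, J.~D. Esary, and A.~W. Marshall.
\newblock A stochastic characterization of wear-out for components and systems.
\newblock {\em Ann. Math. Statist.}, 37:816--825, 1966.

\bibitem[BP26]{BP26}
E.~Bakaev and A.~Polyanskii.
\newblock Optimal partial plank coverings.
\newblock arXiv:2607.27483, 2026.

\bibitem[GJL26]{GJL26}
M.~Gao, Z.~Ji, and C.~Liu.
\newblock A correlation-gap bound for nonlinear Gaussian PCA.
\newblock arXiv:2607.15035, 2026.

\bibitem[GLSW06]{GLSW06}
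Y.~Gordon, A.~E. Litvak, C.~Sch\"utt, and E.~Werner.
\newblock On the minimum of several random variables.
\newblock {\em Proc. Amer. Math. Soc.}, 134:3665--3675, 2006.

\bibitem[Ham95]{Ham95}
K.~Hamza.
\newblock The smallest uniform upper bound on the distance between the mean and the median of the
binomial and Poisson distributions.
\newblock {\em Statist. Probab. Lett.}, 23:21--25, 1995.

\bibitem[Hoe56]{Hoe56}
W.~Hoeffding.
\newblock On the distribution of the number of successes in independent trials.
\newblock {\em Ann. Math. Statist.}, 27:713--721, 1956.

\bibitem[Kun26]{Kun26}
D.~Kunisky.
\newblock A revision of Litvak's conjecture on Gaussian minima and a volumetric zone conjecture.
\newblock arXiv:2605.02023, 2026.

\bibitem[LT18]{LT18}
A.~E. Litvak and K.~Tikhomirov.
\newblock Order statistics of vectors with dependent coordinates, and the Karhunen--Lo\`eve basis.
\newblock {\em Ann. Appl. Probab.}, 28:2083--2104, 2018.

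\bibitem[Mal09]{Mal09}
S.~Mallat.
\newblock {\em A Wavelet Tour of Signal Processing: The Sparse Way}.
\newblock Academic Press, third edition, 2009.

\bibitem[MOA11]{MOA11}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold.
\newblock {\em Inequalities: Theory of Majorization and Its Applications}.
\newblock Springer, second edition, 2011.

\bibitem[MP65]{MP65}
A.~W. Marshall and F.~Proschan.
\newblock An inequality for convex functions involving majorization.
\newblock {\em J. Math. Anal. Appl.}, 12:87--90, 1965.

\bibitem[MZ11]{MZ11}
S.~Mallat and O.~Zeitouni.
\newblock A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear
reconstruction.
\newblock arXiv:1109.0489, 2011.

\bibitem[\v{S}id67]{Sid67}
Z.~\v{S}id\'ak.
\newblock Rectangular confidence regions for the means of multivariate normal distributions.
\newblock {\em J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\end{thebibliography}

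\appendix

\section*{Appendix}

\section{Omitted Proofs from Section~\ref{sec:main}} \label{app:omitted}

\subsection{Proof of Fact~\ref{fact:bernoulli}} \label{app:bernoulli}

(a) The quantity $(\sum_i \xi_i-k)_+$ counts the successes that are preceded by at least $k$
successes.

\smallskip

\noindent (b) Changing $\xi_j$ from $0$ to $1$ raises $(\sum_i \xi_i-k)_+$ by
$\one\{\sum_{i \ne j}\xi_i \ge k\}$.

\smallskip

\noindent (c) As a function of two coordinates, $G$ has the form
$c_0 + c_1(\pi_i+\pi_j) + c_2\pi_i\pi_j$. Here $c_2 \ge 0$, because $x \mapsto (x-k)_+$ is convex.
So $G$ does not decrease when $\pi_i$ and $\pi_j$ move closer with their sum fixed. The vector
$B\pi$ is majorized by $\pi$, so it is reached from $\pi$ by finitely many such moves and a
permutation~\cite[Chapter~2]{MOA11}.

\smallskip

\noindent (d) This is the inequality behind the closure theorem of~\cite{BEM66}. It holds for the
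probability of any increasing event, by induction on $n$. Let $h_0 \le h_1$ be the conditional
probabilities of the event given $\xi_n=0$ and $\xi_n=1$, and let $\delta = \pi_n(h_1-h_0)$. The
induction hypothesis and the convexity of $x^c$ give
\[
h(\pi_1^c,\dots,\pi_n^c) \le \pi_n^c h_1^c + (1-\pi_n^c)h_0^c
= h_0^c + (\pi_nh_0+\delta)^c - (\pi_nh_0)^c \le (h_0+\delta)^c = h(\pi)^c \;.
\]

\noindent (e) We use two published results. First, fix the number of independent Bernoulli trials
and the mean of their sum. Then the expectation of any function of the sum has a maximizer whose
success probabilities take at most one value outside $\{0,1\}$~\cite[Corollary~2.1]{Hoe56}. For
this maximizer, the sum is a binomial variable plus a constant. Second, every binomial
distribution has a median within $\ln 2$ of its mean~\cite{Ham95}. Together these show that a
Bernoulli sum with mean less than $k'-\ln 2$ reaches the integer $k'$ with probability at most
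$1/2$.

Now take $c>\ln 2-b$ and a large integer $R$, and append $R$ independent trials with mean $1-c/R$.
The new sum has mean less than $k+R-\ln 2$. Hence $h(\pi)\,(1-c/R)^R \le 1/2$. Letting
$R \to \infty$ and then $c \downarrow \ln 2-b$ gives $h(\pi) \le e^{-b}$. \qed

\subsection{Proof of Lemma~\ref{lem:scalar}} \label{app:scalar}

We use the following values of the normal distribution, rounded to five decimal places.
\[
\begin{array}{c|cccccc}
u & 0.39 & 0.45 & 0.55 & 0.70 & 0.90 & 1.30 \\ \hline
2\overline\Phi(u) & 0.69654 & 0.65271 & 0.58232 & 0.48393 & 0.36812 & 0.19360 \\
\varphi(u) & 0.36973 & 0.36053 & 0.34294 & 0.31225 & 0.26609 & 0.17137
\end{array}
\]

\paragraph{Case I: $p \ge \ln 2$.}
Here $u<0.45$. Since $pe^{-p} \le 1/e$, the right side of the inequality is at least
$(1.5-2.2025/e)/3.2025>0.21$.

The left side is at most $\int_1^\infty K_{\ln 2}(x)\,dx$. We have
\[
K_{\ln 2}(x) = 2^{-\sqrt{x}} \big( \rho(x)-\tfrac52 \big)_+ \;, \qquad
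\text{where } \rho(x) = 2x \cdot 2^{\sqrt{x}-x} \;.
\]
The function $\rho$ is log-concave. It satisfies $\rho(3/2)<2.48$, $\rho(3)<2.492$ and
$2.67<\rho(9/4)<2.68$. So $K_{\ln 2}$ vanishes outside $[3/2,3]$. The derivative of $\ln\rho$ at
$9/4$ is $\frac49-\frac23\ln 2$, which has absolute value below $0.02$. By concavity,
$\rho \le 2.68\,e^{0.015}<2.73$ on $[3/2,3]$. The left side is therefore at most
$\frac32 \cdot \frac12 \cdot 0.23<0.18$.

\paragraph{Case II: $p<\ln 2$.}
Here $u>0.39$ and $b=p$. Let $H(u) = \varphi(u)/\overline\Phi(u)$. This function is increasing, and
it satisfies $H(u) \ge u$ and $H(u) \ge 2\varphi(u)$. Put
\[
\beta = p+uH(u) \;, \qquad \gamma = 2-\tfrac54 p \;, \qquad
\kappa = \frac{\gamma}{\beta^2}\,e^{-\beta/(2\gamma)} \;.
\]
By log-concavity, $2\overline\Phi(ux) \le p\,e^{-uH(u)(x-1)}$. Since $x-\sqrt{x} \ge (x-1)/2$, we also
have $e^{p(x-\sqrt{x})} \ge 1+p(x-1)/2$, and hence
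$K_p(x) \le e^{-px}\big(\gamma(x-1)-\frac12\big)_+$. So the left side of the inequality is at most
\[
pe^{-p} \int_0^\infty e^{-\beta y} \big( \gamma y-\tfrac12 \big)_+ \, dy = \kappa\,pe^{-p} \;.
\]
It therefore suffices to show that
\[
F(u) := pe^{-p}\,\big( 2+u^2+\kappa\,(3+u^2) \big) \le \tfrac32 \qquad \text{for all } u \ge 0.39 \;.
\]
As $u$ grows, $pe^{-p}$ decreases and $\gamma$ increases. Also $\beta$ increases, since
$\beta' = -2\varphi+H+uH' \ge 0$. The quantity $\kappa$ is decreasing in $\beta$ and increasing in
$\gamma$. Thus, on an interval, we obtain an upper bound for $F$ by evaluating $pe^{-p}$ and $\beta$
at the left endpoint, and $\gamma$ and $u^2$ at the right endpoint:
\[
\begin{array}{c|ccccc}
\text{range of } u & pe^{-p} \le & \beta \ge & \gamma \le & \kappa \le & F \le \\ \hline
{[0.39,\,0.45]} & 0.348 & 1.110 & 1.190 & 0.610 & 1.45 \\
{[0.45,\,0.55]} & 0.340 & 1.149 & 1.273 & 0.615 & 1.48 \\
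{[0.55,\,0.70]} & 0.326 & 1.230 & 1.396 & 0.595 & 1.49 \\
{[0.70,\,0.90]} & 0.299 & 1.387 & 1.540 & 0.511 & 1.43 \\
{[0.90,\,1.30]} & 0.255 & 1.669 & 1.759 & 0.394 & 1.42
\end{array}
\]
For $u \ge 1.3$ we have $\beta \ge 2.49$ and $\gamma \le 2$. So $\kappa \le 1/3$ and
$F(u) \le p\,(3+4u^2/3)$. The logarithmic derivative of this bound is at most $-H(u)+8u/9<0$, and
its value at $u=1.3$ is below $1.02$. This covers all $u \ge 0.39$. \qed

\section{Domination for the Number of Large Coordinates} \label{app:dom}

We first prove a version of Lemma~\ref{lem:dom} for the uniform distribution on a finite grid. We
then write the Gaussian law as a mixture of such distributions.

\begin{lemma} \label{lem:grid}
Let $M$ be a real symmetric matrix with positive diagonal entries $d_1,\dots,d_n$, and let $t>0$.
For each $j$, let $P_j \subset \R$ be a finite nonempty set whose points are at least $2t/d_j$
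apart. Let $P = P_1 \times \dots \times P_n$, and for $x \in P$ let $N(x)$ be the number of indices
$j$ with $|(Mx)_j| \ge t$. Then
\[
\frac{1}{|P|} \sum_{x \in P} (N(x)-k)_+ \;\ge\;
G\Big( 1-\frac{1}{|P_1|}, \dots, 1-\frac{1}{|P_n|} \Big) \;.
\]
\end{lemma}

\begin{proof}
Fix a total order on $P$ along which $x^\top Mx$ is nondecreasing. The {\em leading point} of a
nonzero function $f: P \to \R$ is the last point of its support. For a subspace $W \subseteq \R^P$,
let $\lead(W)$ be the set of leading points of its nonzero elements. Gaussian elimination shows
that $|\lead(W)| = \dim W$.

Let $V_j$ be the space of functions that sum to zero on every line of $P$ in the coordinate
direction $e_j$. We claim that
\begin{equation} \label{eq:bang}
|(Mx)_j| \ge t \qquad \text{for all } x \in \lead(V_j) \;.
\end{equation}
Indeed, let $x$ be the leading point of $f \in V_j$. Since $f$ sums to zero on the line through
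$x$, its support contains a second point $x+ae_j$, with $|a| \ge 2t/d_j$. This point precedes $x$.
As $M$ is symmetric,
\[
0 \ge (x+ae_j)^\top M(x+ae_j) - x^\top Mx = 2a(Mx)_j + a^2d_j \;.
\]
Hence $|(Mx)_j| \ge |a|d_j/2 \ge t$, which proves~\eqref{eq:bang}.

For each $j$, choose a basis of $\R^{P_j}$ that consists of the constant function $1$ and of
$|P_j|-1$ functions with sum zero. The tensor products of these functions form a basis
$\mathcal{B}$ of $\R^P$. For $f \in \mathcal{B}$, let $J(f)$ be the set of indices $j$ for which the
$j$-th factor of $f$ has sum zero. Then $f \in V_j$ for every $j \in J(f)$. Define
\[
W = \mathrm{span}\{ f \in \mathcal{B} : |J(f)|>k \} \;, \qquad
W_j = \mathrm{span}\{ f \in \mathcal{B} : |J(f)|>k,\ j \in J(f) \} \;.
\]
We have $W_j \subseteq W \cap V_j$. So, by~\eqref{eq:bang}, at least $\dim W_j$ points of $\lead(W)$
satisfy $|(Mx)_j| \ge t$. It follows that
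\[
\sum_{x \in P} (N(x)-k)_+ \ge \sum_{x \in \lead(W)} (N(x)-k)
\ge \sum_{j} \dim W_j - k\dim W = \sum_{f \in \mathcal{B}} (|J(f)|-k)_+ \;.
\]
For a uniformly random $f \in \mathcal{B}$, the events $\{j \in J(f)\}$ are independent and have
probabilities $1-1/|P_j|$. Dividing by $|\mathcal{B}| = |P|$ gives the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:dom}}]
Let $h_j = 2t/d_j$. Independently for each $j$, draw $(g_j,y_j)$ uniformly from the region
$\{(x,y): 0<y<\varphi(x)\}$. Then $g = (g_1,\dots,g_n)$ is a standard Gaussian vector. Put
\[
P_j = \{ x \in g_j+h_j\Z : \varphi(x)>y_j \} \;.
\]
The set $P_j$ is finite and contains $g_j$. It is determined by $y_j$ and the coset $g_j+h_j\Z$.
Conditionally on all the $y_j$ and all the cosets, the vector $g$ is uniform on
$P_1 \times \dots \times P_n$.

The set $P_j$ is the intersection of a coset with an interval centered at $0$. So it contains the
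point of the coset nearest to $0$, which is almost surely the only point of the coset in
$[-h_j/2,h_j/2]$. Therefore
\[
\E\big[ 1/|P_j| \big] = \Pr\big[ |g_j| \le h_j/2 \big] = 1-q(d_j,t) \;.
\]
Since $d_j>0$, the variable $(Mg)_j$ has no atoms, and so $N(g) = N_{Mg}(t)$ almost surely. We apply
Lemma~\ref{lem:grid} conditionally and take expectations. The sets $P_j$ are independent and $G$ is
affine in each coordinate, so
\[
\E\big[(N_{Mg}(t)-k)_+\big] \ge
\E\Big[ G\Big( 1-\frac{1}{|P_1|}, \dots, 1-\frac{1}{|P_n|} \Big) \Big] = G(q(d,t)) \;. \qedhere
\]
\end{proof}

\end{document}
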